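\documentclass[11pt,a4paper,leqno]{article}
\usepackage[utf8]{inputenc}
\usepackage[T1]{fontenc}
\usepackage[margin=2.5cm]{geometry}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[shortlabels]{enumitem}
\usepackage{hyperref}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{proposition}[theorem]{Proposition}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{remark}[theorem]{Remark}
\numberwithin{equation}{section}

\newcommand{\RR}{\mathbb{R}}
\newcommand{\TT}{\mathbb{T}}
\newcommand{\cP}{\mathcal{P}}
\newcommand{\cL}{\mathcal{L}}
\newcommand{\LL}{\Lambda}
\newcommand{\ee}{\varepsilon}
\newcommand{\kt}{\tilde k}
\newcommand{\ut}{\tilde u}
\newcommand{\ninf}[1]{\left\|#1\right\|_\infty}
\DeclareMathOperator{\osc}{osc}
\DeclareMathOperator{\divo}{div}

\title{Sharp Growth Conditions for Classical Solutions\\ to the Mean Field Game System of Controls}
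\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
We study non-monotone, second-order mean field games of controls on the torus, under the structural assumptions of Kobeissi. The Hamiltonian $H(x,p,\mu)$ has growth $q$ in $p$, and the interaction is measured by the moment of order $q_0$ of the controls. We determine how fast $H(x,0,\mu)$ may grow with this moment if classical solutions are to exist for every time horizon.

For every finite $q_0$ the critical exponent is the conjugate exponent $q'$. For $q_0\le q'$ we find the exact critical constant, and prove existence up to and including it. For $q_0=\infty$, in dimension at least two, the critical exponent drops to $q'-1$. Optimality is shown by systems that have no solution. In particular, the structural assumptions alone do not imply existence.
\end{abstract}

\section{Introduction}

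Mean field games, which originate in the works of Lasry and Lions \cite{LL} and of Huang, Malham\'e and Caines \cite{HMC}, model Nash equilibria in a continuum of small identical agents. In a \emph{mean field game of controls} (MFGC), the cost paid by an agent depends on the joint law $\mu(t)$ of the positions and controls of the population. On the torus $\TT^d=\RR^d/\mathbb Z^d$, with viscosity $\nu>0$ and horizon $T>0$, equilibria are described by the system
\begin{subequations}\label{eq:MFGC}
\begin{align}
&-\partial_tu-\nu\Delta u+H(x,\nabla u,\mu(t))=0&&\text{in }(0,T)\times\TT^d,\label{eq:HJB}\\
&\partial_tm-\nu\Delta m-\divo\big(H_p(x,\nabla u,\mu(t))\,m\big)=0&&\text{in }(0,T)\times\TT^d,\label{eq:FPK}\\
&\mu(t)=\big(I_d,-H_p(\cdot,\nabla u(t,\cdot),\mu(t))\big)\#m(t)&&\text{in }[0,T],\label{eq:mu}\\
&u(T,\cdot)=g(\cdot,m(T)),\qquad m(0,\cdot)=m_0&&\text{in }\TT^d.
\end{align}
\end{subequations}
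The interaction through the controls creates two difficulties. The relation \eqref{eq:mu} is implicit, and the estimates form a loop: $\nabla u$ is bounded in terms of $\mu$, and $\mu$ in terms of $\nabla u$.

Kobeissi \cite{Kob} introduced a general framework for non-monotone problems, recalled in paragraph \ref{sub:assum}. There $H$ grows like $|p|^q$, the size of $\mu$ is measured by the $L^{q_0}$-norm $\LL_{q_0}(\mu)$ of the controls, and \eqref{eq:mu} is solved by a contraction of ratio $\lambda_0<1$. To close the loop of estimates, the main existence result \cite[Theorem 2.5]{Kob} requires one of five additional conditions. With $q'=q/(q-1)$ and the constants of paragraph \ref{sub:assum}, they are:
\begin{enumerate}[label=(K\arabic*),itemsep=0pt]
\item $q_0\le q'$ and $|H(x,0,\mu)|\le C(1+\LL_{q_0}(\mu)^\gamma)$ for some $\gamma<q'$;
\item $q_0\le q'$ and $\lambda_1+C_0\lambda_2<(1-\lambda_0)^{q'}c_0^{-q'}$;
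\item $|H(x,0,\mu)|\le C(1+\LL_{q_0}(\mu)^{q'-1})$;
\item $|H_x(x,p,\mu)|\le C(1+|p|+\LL_{q_0}(\mu)^{q'-1})$;
\item $T$ is small.
\end{enumerate}
This leaves open whether any additional condition is needed. It also leaves open whether the loss of a whole power of $\LL_{q_0}$, as soon as $q_0>q'$, is real.

We answer both questions. The quantity $-H(x,0,\mu)$ is the lowest running cost available at $x$. Suppose that it lies between $-C$ and $C+\kappa\LL_{q_0}(\mu)^\gamma$, with $\kappa>0$ and $\gamma\le q'$. For $d\ge2$ and $\lambda_0>0$, existence for all data and all horizons is characterized as follows.
\begin{center}
\renewcommand{\arraystretch}{1.3}
\begin{tabular}{c|c|c}
&sufficient condition in \cite{Kob}&necessary and sufficient condition\\\hline
$1\le q_0\le q'$&$\gamma<q'$, or (K2)&$\gamma<q'$, or $\kappa\le\kappa_*$\\
$q'<q_0<\infty$&$\gamma\le q'-1$&$\gamma<q'$\\
$q_0=\infty$&$\gamma\le q'-1$&$\gamma\le q'-1$
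\end{tabular}
\end{center}
The constant $\kappa_*$ is explicit, see \eqref{eq:kappa}. Our existence results restrict only the oscillation of $H(\cdot,0,\mu)$, and they contain (K1)--(K4) for every finite $q_0$.

For $q_0>q'$ the existence proof works on the time scale $\ninf{\nabla u}^{1-q}$. On that scale the agents cannot afford to keep moving fast, so the interaction is weak on average, and the coercivity of $H$ flattens $u$. The constant $\kappa_*$ comes from a crowd that follows a narrow potential well whose depth is $\kappa$ times the $q'$-th power of its own speed. Following the well pays exactly when $\kappa>\kappa_*$, and we turn this into a system without solution.

\subsection*{Related literature}
Early existence results for MFGC are due to Gomes, Patrizi and Voskanyan \cite{GPaV} and to Cardaliaguet and Lehalle \cite{CL}. Global results are available under monotonicity or a potential structure, see \cite{BHP,KobM,JM}. The fixed point \eqref{eq:mu} is studied for itself in \cite{LLLM}. Without monotonicity, Graber and Rosengartner \cite{GR} extend the theory of \cite{Kob} to Dirichlet and Neumann problems, under condition (K2). Horst and Sato \cite{HS} obtain global equilibria for non-Markovian games with unbounded controls, in weak formulation. Their costs are quadratic in the control and at most linear in the first moment of the law, which corresponds here to $q=2$ and $q_0=\gamma=1$. We know of no earlier result that goes beyond (K1)--(K5) in the framework of \cite{Kob}, or that shows some such condition to be necessary.

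Non-existence is known for other kinds of mean field games, for instance with unbounded state costs \cite{Lac} or with strong local aggregation \cite{CGh}. Neither effect is present in our examples.

We take from \cite{Kob} the truncated system and the use of the energy identity. Our gradient estimate uses the adjoint method of Evans \cite{Ev}, in the spirit of Cirant and Goffi \cite{CGo}. The comparison between optimal agents and agents who make no effort is also classical, see \cite{GPV}.

\subsection*{Organization of the paper}
The assumptions and results are stated in Section \ref{sec:not}. Section \ref{sec:apriori} collects a priori estimates, from which the existence theorem is deduced in Section \ref{sec:exi}. The systems without solution are built in Section \ref{sec:non}. Section \ref{sec:appli} returns to two models from \cite{Kob}.

\section{Notations and assumptions}\label{sec:not}

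\subsection{Notations and definitions}
Let $\cP_{\infty,R}$ be the set of probability measures on $\TT^d\times\RR^d$ supported in $\{(x,\alpha):|\alpha|\le R\}$, and let $\cP_\infty=\bigcup_R\cP_{\infty,R}$. These sets carry the weak* topology. Each $\cP_{\infty,R}$ is compact and is metrized by the Wasserstein distance $W_1$. For $r\in[1,\infty]$, $\LL_r(\mu)$ is the norm of $|\alpha|$ in $L^r(\mu)$. For $m\in\cP(\TT^d)$, $\cP_m$ is the set of measures $\mu=(I_d,\alpha^\mu)\#m$ with $\alpha^\mu\in L^\infty(m)$. We write $\osc\phi=\max\phi-\min\phi$.

\begin{definition}
A solution to \eqref{eq:MFGC} is a triple $(u,m,\mu)$ with $u\in C^{1,2}([0,T]\times\TT^d)$, $m\in C^0([0,T]\times\TT^d)$ and $\mu\in C^0([0,T];\cP_\infty)$, such that \eqref{eq:FPK} holds in the sense of distributions and the other relations hold pointwise.

For $M\in(0,\infty]$, the \emph{$M$-truncated system} is obtained by replacing $-H_p$ in \eqref{eq:mu}, and only there, with its projection onto the closed ball of radius $M$ centered at $0$.
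\end{definition}

\subsection{Assumptions}\label{sub:assum}
Fix $q\in(1,\infty)$, $q_0\in[1,\infty]$, $\beta_0\in(0,1)$, $c_0,C_0>0$, $\lambda_0\in[0,1)$, $\lambda_2\ge0$ and $0\le\lambda_1<(1-\lambda_0)^{q'}c_0^{-q'}$. The \emph{standing assumptions} below are those of \cite{Kob}. We give the name $c_0$ to the constant in FP1, which \cite{Kob} also distinguishes from the others. The inequalities hold for all $x$, $p$, $m$ and all $\mu,\mu^1,\mu^2\in\cP_m$, except where stated otherwise.
\begin{itemize}[leftmargin=3.2em,itemsep=1pt]
\item[\bf A1] $H$ is differentiable in $(x,p)$ and convex in $p$, and $H_p$ is locally $\beta_0$-H\"older in $p$. Both $H$ and $H_p$ are continuous on $\TT^d\times\RR^d\times\cP_{\infty,R}$ for each $R$.
\item[\bf A2] $g$ is continuous on $\TT^d\times\cP(\TT^d)$, and $\|g(\cdot,m)\|_{C^{2+\beta_0}}\le C_0$.
\item[\bf A3] $m_0$ is a positive probability density of class $C^{\beta_0}$.
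\item[\bf FP1] $|H_p(x,p,\mu)|\le c_0(1+|p|^{q-1})+\lambda_0\LL_{q_0}(\mu)$.
\item[\bf FP2] $|H_p(x,p,\mu^1)-H_p(x,p,\mu^2)|\le\lambda_0\|\alpha^{\mu^1}-\alpha^{\mu^2}\|_{L^{q_0}(m)}$.
\item[\bf B1] $|H(x,0,\mu)|\le C_0+\lambda_2\LL_{q_0}(\mu)^{q'}$.
\item[\bf B2] $|H_x(x,p,\mu)|\le C_0(1+|p|^q+\LL_{q_0}(\mu)^{q'})$.
\item[\bf B3] $H_p(x,p,\mu)\cdot p-H(x,p,\mu)\ge C_0^{-1}(|p|^q-\lambda_1\LL_{q_0}(\mu)^{q'})-C_0$.
\item[\bf T] For each $R>0$ there is $C_R$ with the following property. If $|p|\le R$ and $\mu^i\in\cP_{m^i}$, where $m^i\ge R^{-1}$ and $\alpha^{\mu^i}$ are continuous and $|\alpha^{\mu^i}|\le R$, then the values of $(H,H_p)$ at $(x,p,\mu^1)$ and $(x,p,\mu^2)$ differ by at most $C_R(\|m^1-m^2\|_\infty^{\beta_0}+\|\alpha^{\mu^1}-\alpha^{\mu^2}\|_\infty)$.
\end{itemize}
We call $d,q,q_0,c_0,C_0,\lambda_0,\lambda_1,\lambda_2$ the \emph{structural constants}. We shall use the following result.

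\begin{lemma}[{\cite[Lemma 5.1]{Kob}}]\label{lem:trunc}
Under the standing assumptions, the $M$-truncated system has a solution for every $M<\infty$.
\end{lemma}

By FP1, any solution of a truncated system satisfies
\begin{equation}\label{eq:speed}
\LL_\infty(\mu(t))\le\ninf{H_p(\cdot,\nabla u(t),\mu(t))}\le\frac{c_0}{1-\lambda_0}\big(1+\ninf{\nabla u(t)}^{q-1}\big).
\end{equation}
So if $\ninf{\nabla u}$ is bounded independently of $M$, the truncation is inactive for large $M$ and \eqref{eq:MFGC} has a solution.

\subsection{Main results}
Set
\begin{equation}\label{eq:kappa}
\kappa_*=\frac{(1-\lambda_0)^{q'}}{q'\,c_0^{\,q'-1}}.
\end{equation}

\begin{theorem}[Existence]\label{thm:exi}
Let the standing assumptions hold, and suppose that for some $C_1,\kappa\ge0$,
\begin{equation}\label{eq:osc}
\osc H(\cdot,0,\mu)\le C_1+\kappa\,\LL_{q_0}(\mu)^{q'}.
\end{equation}
Then \eqref{eq:MFGC} has a solution for every $T>0$ in each of the following cases:
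\begin{enumerate}[a)]
\item $q_0\le q'$ and $\kappa\le\kappa_*$;
\item either $q_0<\infty$ or $\lambda_0=0$, and $\kappa\le\kappa_0$, where $\kappa_0>0$ depends only on the structural constants.
\end{enumerate}
In case b), all solutions satisfy a bound on $\ninf{\nabla u}$ that depends only on $C_1$ and the structural constants, and thus not on $T$, $\nu$ or $m_0$. Case b) applies in particular if $q_0<\infty$ and $\osc H(\cdot,0,\mu)\le C(1+\LL_{q_0}(\mu)^\gamma)$ with $\gamma<q'$.
\end{theorem}

\begin{remark}
For finite $q_0$, the last assertion covers (K1), (K3) and (K4). Case a) covers (K2). Indeed, B1 and B3 at $p=0$ give \eqref{eq:osc} with $\kappa=\lambda_2+\lambda_1/C_0$. Integrating B3 and FP1 along rays, we see that the limit points of $H/|p|^q$ as $|p|\to\infty$ lie between $\frac1{C_0(q-1)}$ and $\frac{c_0}q$. Hence $C_0^{-1}\le c_0/q'$, and (K2) implies $\kappa<\kappa_*$.
\end{remark}

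For the converse we use the more restrictive condition
\begin{equation}\label{eq:growth}
-C_1\le-H(x,0,\mu)\le C_1+\kappa\,\LL_{q_0}(\mu)^\gamma.
\end{equation}

\begin{theorem}[Non-existence]\label{thm:non}
Let $q>1$, $\lambda_0\in[0,1)$ and $c_0,\kappa,\nu,T_0>0$. Assume one of the following:
\begin{enumerate}[a)]
\item $d\ge1$, $q_0\in[1,\infty]$, $\gamma=q'$ and $\kappa>\kappa_*$;
\item $d\ge2$, $\lambda_0>0$, $q'<q_0<\infty$ and $\gamma=q'$;
\item $d\ge2$, $\lambda_0>0$, $q_0=\infty$ and $\gamma>q'-1$.
\end{enumerate}
Then there are $H$, $g$ and $m_0$ satisfying \eqref{eq:growth} and the standing assumptions, with $\lambda_1=0$ and some $C_0,C_1,\lambda_2,\beta_0$, such that \eqref{eq:MFGC} has no solution for any $T\ge T_0$. The functions $g$ and $m_0$ are smooth, $g$ does not depend on $m$, and $g=0$ in case a).
\end{theorem}

\begin{corollary}\label{cor:class}
Fix $d,q,q_0,c_0,\lambda_0,\nu$, as well as $\kappa>0$ and $\gamma\in[0,q']$. If $q_0>q'$, assume that $d\ge2$ and $\lambda_0>0$. The following are equivalent.
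\begin{enumerate}[(i)]
\item System \eqref{eq:MFGC} has a solution for all $T>0$ and all data that satisfy \eqref{eq:growth} and the standing assumptions, whatever the values of the remaining constants.
\item The condition in the last column of the table of the introduction holds.
\end{enumerate}
\end{corollary}

The corollary follows from the two theorems, except for existence when $q_0=\infty$ and $\gamma\le q'-1$, which is case (K3) of Kobeissi's theorem.

\begin{remark}
Theorem \ref{thm:non} b) shows that $\kappa_0$, unlike $\kappa_*$, cannot be expressed through the constants of FP1 alone. Theorem \ref{thm:exi} b) shows that the hypothesis $\lambda_0>0$ is needed in Theorem \ref{thm:non} c). We do not know whether Theorem \ref{thm:non} b) holds for $\lambda_0=0$, or whether b) and c) hold for $d=1$.
\end{remark}

\section{A priori estimates}\label{sec:apriori}
In this section and the next, the standing assumptions hold and $(u,m,\mu)$ solves the $M$-truncated system for some $M\in(0,\infty]$. The letter $C$ denotes constants that depend only on the structural constants. We omit the argument $\mu(t)$ of $H$ and set
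\begin{gather*}
\LL(t)=\LL_{q_0}(\mu(t)),\qquad b=H_p(x,\nabla u),\qquad D=b\cdot\nabla u-H(x,\nabla u)+H(x,0),\\
\bar H(t)=\max_xH(x,0),\qquad f=\bar H-H(x,0),\qquad\omega(t)=\osc H(\cdot,0).
\end{gather*}
Then $0\le f\le\omega$, and $D\ge0$ by convexity. The function $v=u+\int_t^T\bar H\,ds$ solves
\begin{equation}\label{eq:v}
-\partial_tv-\nu\Delta v+H(x,\nabla v)-H(x,0)=f.
\end{equation}
Equivalently, $\cL v=D+f$, where $\cL=-\partial_t-\nu\Delta+b\cdot\nabla$.

\subsection{Estimates on the controls}
\begin{lemma}\label{lem:coerc}
Let $r=\max(q_0,q')$. At each time $\LL\le\|b\|_{L^r(m)}$, and
\begin{gather}
\kappa_*\Big(\|b\|_{L^r(m)}-\frac{c_0}{1-\lambda_0}\Big)_+^{q'}\le\|D\|_{L^{r/q'}(m)},\label{eq:bD}\\
\min\big\{D,\;H(x,\nabla u)-H(x,0)\big\}\ge C^{-1}|\nabla u|^q-C(1+\LL^{q'}).\label{eq:coerc}
\end{gather}
\end{lemma}

\begin{proof}
The first claim holds because $|\alpha^\mu|\le|b|$. By convexity and FP1, for every $p$,
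\[
D\ge b\cdot p-H(x,p)+H(x,0)\ge b\cdot p-(c_0+\lambda_0\LL)|p|-\frac{c_0}q|p|^q.
\]
Maximizing over $p$ gives $|b|\le c_0+\lambda_0\LL+(q'c_0^{q'-1}D)^{1/q'}$. We take the $L^r(m)$-norm and use $\LL\le\|b\|_{L^r(m)}$ to get \eqref{eq:bD}.

The lower bound on $D$ in \eqref{eq:coerc} follows from B1 and B3. For the other one, B3 bounds the derivative of $s\mapsto H(x,sp)/s$ from below. Integrating over $[\frac12,1]$, we find
\[
H(x,p)-2H(x,p/2)\ge C^{-1}|p|^q-C(1+\LL^{q'}).
\]
By convexity and FP1, $2H(x,p/2)\ge2H(x,0)-(c_0+\lambda_0\LL)|p|$. We conclude with B1 and Young's inequality.
\end{proof}

\subsection{Estimates on $u$}
For $t_1\le t_2$ we set
\[
\Omega(t)=\osc u(t,\cdot),\qquad J(t_1,t_2)=\Omega(t_2)+\int_{t_1}^{t_2}(1+\LL^{q'})\,dt.
\]
Note that $\omega\le C(1+\LL^{q'})$ by B1.

\begin{lemma}\label{lem:u}
Let $\rho$ be a flow of probability densities that solves $\partial_t\rho-\nu\Delta\rho-\divo(b\rho)=0$ on $[t_1,t_2]$, for instance $\rho=m$. Then
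\begin{gather}
\min v(t_2)\le v(t_1,\cdot)\le\max v(t_2)+\int_{t_1}^{t_2}\omega\,dt,\label{eq:MP}\\
\int_{t_1}^{t_2}\!\!\int(D+f)\rho=\int v(t_1)\rho(t_1)-\int v(t_2)\rho(t_2)\le\Omega(t_2)+\int_{t_1}^{t_2}\omega\,dt,\label{eq:energy}\\
\int_{t_1}^{t_2}\!\!\int|\nabla u|^q\rho\,dx\,dt+\int_{t_1}^{t_2}\!\!\int|\nabla u|^q\,dx\,dt\le CJ(t_1,t_2).\label{eq:Lq}
\end{gather}
\end{lemma}

\begin{proof}
The maximum principle for \eqref{eq:v} gives \eqref{eq:MP}. Testing the equation of $\rho$ with $v$ and using \eqref{eq:MP} gives \eqref{eq:energy}. Integrating \eqref{eq:v} with respect to $dx\,dt$ and using the lower bound in \eqref{eq:MP}, we obtain
\[
\int_{t_1}^{t_2}\!\!\int\big(H(x,\nabla u)-H(x,0)\big)dx\,dt\le\Omega(t_2)+\int_{t_1}^{t_2}\omega\,dt.
\]
Together with \eqref{eq:energy} and \eqref{eq:coerc}, this yields \eqref{eq:Lq}.
\end{proof}

\subsection{Estimates on the gradient of $u$}
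\begin{lemma}\label{lem:grad}
For $t_1<t_2$ and $J=J(t_1,t_2)$,
\[
\ninf{\nabla u(t_1)}\le CJ+\min\Big\{\ninf{\nabla u(t_2)},\;C\Big(\frac J{t_2-t_1}\Big)^{1/q}\Big\}.
\]
\end{lemma}

\begin{proof}
Let $e$ be a unit vector and $z=e\cdot\nabla u$. The map $x\mapsto H(x,\nabla u(t,x))$ is differentiable with bounded derivative. Hence $\cL z=-e\cdot H_x(x,\nabla u)$ in the sense of distributions. Take $\rho$ as in Lemma \ref{lem:u}, with an arbitrary smooth density $\rho(t_1)$. Both $z$ and $\rho$ belong to $L^2(t_1,t_2;H^1)\cap H^1(t_1,t_2;H^{-1})$, so they may be tested against each other. For $s\in[t_1,t_2]$ this gives
\begin{equation}\label{eq:dual}
\int z(t_1)\rho(t_1)\le\int|\nabla u(s)|\rho(s)+\int_{t_1}^s\!\!\int|H_x(x,\nabla u)|\rho.
\end{equation}
The last term is at most $CJ$ by B2 and \eqref{eq:Lq}. We either take $s=t_2$, or average over $s$ and use H\"older's inequality and \eqref{eq:Lq}. Taking the supremum over $e$ and $\rho(t_1)$ ends the proof.
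\end{proof}

\section{Existence results and the proof of Theorem \ref{thm:exi}}\label{sec:exi}
By Lemma \ref{lem:trunc} and \eqref{eq:speed}, it suffices to bound $\ninf{\nabla u}$ independently of $M$.

\subsection{Existence when $q_0\le q'$}
Here $C$ may also depend on $C_1$. Set
\[
a(t)=1+\|b(t)\|_{L^{q'}(m(t))},\qquad Y(t)=1+\int_t^Ta^{q'-1}ds.
\]
By Lemma \ref{lem:grad} with $t_2=T$, it is enough to bound $\int_0^Ta^{q'}dt$. From Lemma \ref{lem:coerc} and \eqref{eq:osc} we have
\begin{equation}\label{eq:balance}
\int D\,dm\ge\kappa_*a^{q'}-Ca^{q'-1},\qquad\omega\le C_1+\kappa a^{q'}.
\end{equation}
If $\kappa<\kappa_*$, the bound follows at once from \eqref{eq:energy} on $[0,T]$. The argument below covers $\kappa=\kappa_*$ as well.

\medskip
\emph{First step: there is $\ell\in(0,1]$, depending only on the structural constants, such that}
\begin{equation}\label{eq:local}
\int_{t_1}^{t_2}a\,dt\le\ell\quad\Longrightarrow\quad\int_{t_1}^{t_2}a^{q'}dt\le CY(t_1).
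\end{equation}
Let $b_0=H_p(x,0)$, and let $\rho$ solve $\partial_t\rho-\nu\Delta\rho-\divo(b_0\rho)=0$ on $[t_1,t_2]$ with $\rho(t_1)=m(t_1)$. By \eqref{eq:v} and convexity, $-\partial_tv-\nu\Delta v+b_0\cdot\nabla v\le f$. We integrate this against $\rho$ and use \eqref{eq:MP} on $[t_2,T]$:
\[
\int v(t_1)m(t_1)\le C_0+\int_{t_2}^T(C_1+\kappa_*a^{q'})\,dt+\int_{t_1}^{t_2}\!\!\int f\rho.
\]
On the other hand, the identity in \eqref{eq:energy} on $[t_1,T]$, \eqref{eq:balance} and $f\ge0$ give
\[
\int v(t_1)m(t_1)\ge-C_0+\int_{t_1}^T(\kappa_*a^{q'}-Ca^{q'-1})\,dt+\int_{t_1}^{t_2}\!\!\int fm.
\]
Since $a\ge1$, we deduce that
\begin{equation}\label{eq:deviate}
\kappa_*\int_{t_1}^{t_2}a^{q'}dt\le CY(t_1)+\int_{t_1}^{t_2}\!\!\int f\,(\rho-m).
\end{equation}
Test the equations of $m$ and $\rho$ with solutions of the backward heat equation, which does not increase Lipschitz constants. For $t\in[t_1,t_2]$ we get
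\[
W_1(m(t),\rho(t))\le\int_{t_1}^{t_2}\!\!\int\big(|b|m+|b_0|\rho\big)\le(2+c_0)\ell.
\]
By B2, $f(t,\cdot)$ is Lipschitz with constant $2C_0a(t)^{q'}$. If $2C_0(2+c_0)\ell\le\kappa_*/2$, the last term of \eqref{eq:deviate} is absorbed by the left-hand side. This proves \eqref{eq:local}.

\medskip
\emph{Second step: iteration.} Choose $T=s_0>\dots>s_n=0$ so that the integral of $a$ over $[s_{j+1},s_j]$ equals $\ell$ for $j\le n-2$, and is at most $\ell$ for $j=n-1$. Let $\tau_j=s_j-s_{j+1}\le1$ and $Y_j=Y(s_j)\ge1$. By \eqref{eq:local} and H\"older's inequality,
\[
Y_{j+1}-Y_j\le C\tau_j^{1/q'}Y_{j+1}^{1/q}\quad(j\le n-1),\qquad\ell\le C\tau_j^{1/q}Y_{j+1}^{1/q'}\quad(j\le n-2).
\]
The first inequality implies $Y_{j+1}\le CY_j$. The product of the two then gives $Y_{j+1}\le(1+C\tau_j)Y_j$ for $j\le n-2$. Hence $Y(0)\le Ce^{CT}$. Now the second inequality bounds $\tau_j$ from below, so $n$ is bounded independently of $M$. Finally $\int_0^Ta^{q'}dt\le CnY(0)$ by \eqref{eq:local}. This proves Theorem \ref{thm:exi} a).\qed

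\subsection{Existence without the assumption $q_0\le q'$}
Let $K=\ninf{\nabla u}$, attained at a time $t_0$. We may assume $K>\max(1,C_0)$, so that $t_0<T$. Set
\[
\tau=K^{1-q},\qquad\ee=\kappa+(1+C_1)K^{-q}.
\]
By \eqref{eq:speed}, FP1 and \eqref{eq:osc},
\begin{equation}\label{eq:crude}
\Omega\le CK,\qquad\LL^{q'}\le CK^q,\qquad D\le CK^q,\qquad1+\omega\le C\ee K^q.
\end{equation}
Assume first that $q_0<\infty$. Put $\vartheta=q'/\max(q_0,q')\in(0,1]$ and $\sigma=\vartheta/(q+d)$. We claim that for some $c>0$ depending only on the structural constants,
\begin{equation}\label{eq:claim}
\Theta:=N^{-\sigma}+\ee N+K^{-1}\ge c\qquad\text{for every }N\ge1.
\end{equation}
This implies the result. Indeed, fix $N$ with $N^{-\sigma}\le c/3$ and let $\kappa_0=c/(3N)$. For $\kappa\le\kappa_0$ we get $(1+C_1)NK^{-q}+K^{-1}\ge c/3$, which bounds $K$. In proving \eqref{eq:claim} we may assume $\ee N\le1$, so that $\Theta\le3$.

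\medskip
\emph{First step: the interaction is weak on average.} Let $[t_1,t_2]\subset[0,T]$ have length at most $L\tau$, where $1\le L\le N$, and set $\delta=\Omega(t_2)/K+\ee L\le C$. By \eqref{eq:energy} and \eqref{eq:crude}, $\int_{t_1}^{t_2}\!\int D\,dm\,dt\le CK\delta$. By Lemma \ref{lem:coerc} and \eqref{eq:crude},
\[
\LL^{q'}\le C+C\|D\|_{L^{1/\vartheta}(m)}\le C+CK^{q(1-\vartheta)}\Big(\int D\,dm\Big)^\vartheta.
\]
We integrate in time and use H\"older's inequality. Since $K^q\tau=K$ and $L\tau\le K\delta$, we obtain
\begin{equation}\label{eq:J}
J(t_1,t_2)\le CKL^{1-\vartheta}\big(\Omega(t_2)/K+\ee L\big)^\vartheta.
\end{equation}

\emph{Second step: $\Omega(t_1)\le CK\Theta$ at the time $t_1=\min(t_0+\tau,T)$.} By \eqref{eq:MP},
\[
\Omega(t_1)\le\Omega(s)+C\ee NK\qquad\text{for }t_1\le s\le\min(t_1+N\tau,T).
\]
If $t_1+N\tau>T$, take $s=T$, for which $\Omega(T)\le2C_0$. Otherwise apply \eqref{eq:Lq} and \eqref{eq:J} on $[t_1,t_1+N\tau]$. They provide a time $s$ in this interval with
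\[
\int|\nabla u(s)|^qdx\le\frac{CKN^{1-\vartheta}}{N\tau}=CK^qN^{-\vartheta}.
\]
As $|\nabla u|\le K$, Morrey's inequality gives $\Omega(s)\le C\|\nabla u(s)\|_{L^{q+d}}\le CKN^{-\sigma}$.

\medskip
\emph{Third step: conclusion.} The second step and \eqref{eq:J} with $L=1$ yield $J(t_0,t_1)\le CK\Theta^\vartheta$. Apply Lemma \ref{lem:grad} on $[t_0,t_1]$, with the first entry of the minimum if $t_1=T$ and the second one otherwise. We get
\[
K\le CK\Theta^\vartheta+C_0+CK\Theta^{\vartheta/q}\le CK\Theta^{\vartheta/q},
\]
and \eqref{eq:claim} follows.

\medskip
\emph{The case $q_0=\infty$, $\lambda_0=0$.} By FP2, the difference $H(x,p,\mu)-H(x,0,\mu)$ is unchanged when $\mu(t)$ is replaced with $(I_d,0)\#m(t)$. So \eqref{eq:coerc} holds without the term $\LL^{q'}$. Therefore \eqref{eq:Lq} holds with $J$ replaced by $J'=\Omega(t_2)+\int_{t_1}^{t_2}(1+\omega)\,dt$. By \eqref{eq:crude}, $J'$ satisfies \eqref{eq:J} with $\vartheta=1$.

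In the proof of Lemma \ref{lem:grad}, replace $z$ with $(z-K/2)_+$. By B2 and \eqref{eq:crude}, in the weak sense,
\[
\cL(z-K/2)_+\le\mathbf 1_{\{z>K/2\}}|H_x(x,\nabla u)|\le C|\nabla u|^q.
\]
So that lemma holds with $J'$ in place of $J$, once $K/2$ is subtracted from its left-hand side. The second and third steps now apply with $\vartheta=1$. This completes the proof of Theorem \ref{thm:exi}.\qed

\section{Non-existence results and the proof of Theorem \ref{thm:non}}\label{sec:non}
In each example, the Hamiltonian reads the amplitude of $\nabla u$ from $\mu$. It is designed so that any solution must be a fixed profile multiplied by an amplitude that blows up backward in time. The amplitude can be read only when $m(t)$ has enough mass in the right place, and the main point is to show that this is automatic.

\subsection{Preliminaries}\label{sub:prelim}
\begin{lemma}\label{lem:uniq}
Let $\phi\in C^{1,2}([t_1,t_2]\times\TT^d)$ satisfy $\phi(t_2)=0$ and $|\partial_t\phi+\nu\Delta\phi|\le C\ninf{\nabla\phi(t)}$. Then $\phi=0$.
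\end{lemma}
\begin{proof}
Duhamel's formula gives $\ninf{\nabla\phi(t)}\le C\int_t^{t_2}(s-t)^{-1/2}\ninf{\nabla\phi(s)}ds$. So $\nabla\phi$ vanishes on successive intervals of a fixed length, and then so does $\phi$.
\end{proof}
When we apply this lemma, the constants may depend on the solution under consideration.

We write $y=x_1$, use primes for derivatives in $y$ and dots for derivatives in $t$, and denote by $m$ the marginal of $\mu$ on $\TT^d$. Our functions $H$ and $g$ depend on $x$ only through $y$. By Lemma \ref{lem:uniq}, applied to the difference between $u$ and a translate of $u$, every solution has $u=u(t,y)$.

Each Hamiltonian has the form $H=H^0(x,p,\mu)-F(y,\mu)+\min F(\cdot,\mu)$, where
\[
H^0(x,0,\mu)=0,\qquad H^0_p\cdot p-H^0\ge c|p|^q\quad\text{for some }c>0.
\]
Thus B3 holds with $\lambda_1=0$, and $0\le-H(x,0,\mu)\le\osc F(\cdot,\mu)$. The term $\min F(\cdot,\mu)$ changes $u$ only by a function of time, so we drop it when proving that there is no solution. In all cases we may take $\beta_0=\min(q-1,\frac12)$.

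Finally, a function of $\mu$ that is $W_1$-Lipschitz on each $\cP_{\infty,R}$ satisfies the estimate in T. Indeed, it is bounded there, and $W_1(\mu^1,\mu^2)\le C_R\|m^1-m^2\|_\infty+\|\alpha^{\mu^1}-\alpha^{\mu^2}\|_\infty$.

\subsection{Optimality of the constant $\kappa_*$}\label{sub:const}
We prove case a). Since $\LL_1\le\LL_{q_0}$, it is enough to treat $q_0=1$. Fix $\sigma\in(1,q)$ and $\ee\in(0,1)$ such that
\begin{equation}\label{eq:eps}
\kappa_*(1+3q'\ee)(1+\ee)^{q'}<\kappa.
\end{equation}
Choose $U\in C^\infty(\TT)$ whose derivative $G=U'$ satisfies $-\ee\le G\le1$, and $G=1$ on $[-4\ell,4\ell]$ for some small $\ell>0$.

\medskip
\emph{First step: the center and the spread of a crowd.} Let $\psi\in C^\infty(\TT)$ be even and nondecreasing in $|y|$, equal to $y^2/2$ for $|y|\le3\ell$, and constant for $|y|\ge4\ell$. Set
\[
\Psi_m(\xi)=\int\psi(y-\xi)\,dm,\qquad Q(m)=\min_{\xi\in\TT}\Psi_m(\xi).
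\]
Fix $\eta>0$ so small that $\eta'=10\eta/\ell^2$ satisfies $\eta'(1+\ninf{\psi''})<\frac12$ and $(1+\ee)(1-2\eta')\ge1$. If $\Psi_m(\xi)<5\eta$, then
\begin{equation}\label{eq:cheb}
m(\{|y-\xi|>\ell\})\le\eta'.
\end{equation}
So any two such points $\xi$ are at distance at most $2\ell$, and $\Psi_m''\ge\frac12$ within distance $2\ell$ of each of them. For $Q(m)<5\eta$ the minimizer $\xi=\xi(m)$ is therefore unique and nondegenerate, and
\begin{equation}\label{eq:crit}
\int\psi'(y-\xi)\,dm=0.
\end{equation}
By the implicit function theorem, $\xi(m)$ is locally $W_1$-Lipschitz. For such $m$ we set
\[
\langle\phi\rangle=\frac{\int\phi(x,\alpha)\,\psi''(y-\xi)\,d\mu}{\int\psi''(y-\xi)\,dm},\qquad\zeta(m)=\nu\,\frac{\int\psi'''(y-\xi)\,dm}{\int\psi''(y-\xi)\,dm}.
\]
The signed average $\langle\cdot\rangle$ has a bounded weight, supported where $G(y-\xi)=1$. Along a solution with $Q<5\eta$, the functions $Q(m(t))$ and $\xi(m(t))$ are $C^1$, and \eqref{eq:FPK} and \eqref{eq:crit} give
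\begin{equation}\label{eq:Qdot}
\dot Q=\int\big(\nu\psi''(y-\xi)+\alpha_1\psi'(y-\xi)\big)d\mu,\qquad\dot\xi=\langle\alpha_1\rangle+\zeta.
\end{equation}
We also use the cut-offs $\chi_j(m)=\min\{1,(j+1-Q(m)/\eta)_+\}$. They equal $1$ for $Q\le j\eta$ and $0$ for $Q\ge(j+1)\eta$.

\medskip
\emph{Second step: the data.} Take $g=0$ and a smooth positive density $m_0$ with $Q(m_0)\le\eta/2$. Set
\[
\tau=\min\Big\{T_0,\frac\eta{2\nu\ninf{\psi''}}\Big\},\qquad A=\frac1{(\sigma-1)\tau},\qquad h(r)=\frac{c_0}q|r|^q+c_0\big(\sqrt{1+r^2}-1\big).
\]
The function $h'$ has a locally Lipschitz inverse $\varphi$. With $\bar\alpha=\int\alpha_1\,d\mu$, define
\begin{align*}
H^0(p,\mu)&=h(|p|)-\lambda_0\bar\alpha\,p_1,\\
k(\mu)&=\min\Big\{\big\langle\varphi(\alpha_1-\lambda_0\bar\alpha)\big\rangle_+,\ \varphi\big(1+(1+\ee)(1-\lambda_0)\LL_1(\mu)\big)\Big\},\\
\Phi(y,k,m)&=h(kG)-kh'(k)G+k(\nu G'-\zeta G)-A\chi_1(m)(1+k)^\sigma U,\\
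F(y,\mu)&=\chi_3(m)\,\Phi(y,k(\mu),m).
\end{align*}
Here $U$, $G$ and $G'$ are evaluated at $y-\xi(m)$, and $F=0$ when $Q(m)\ge4\eta$.

Assumptions FP1 and FP2 hold with the prescribed $c_0$ and $\lambda_0$. The function $F$ is $C^1$ in $y$. On the compact set $\cP_{\infty,R}$ it is locally Lipschitz, hence Lipschitz, uniformly in $y$. So A1 and T hold. The definition of $k=k(\mu)$ gives
\begin{equation}\label{eq:cap}
c_0k^{q-1}\le h'(k)\le1+(1+\ee)(1-\lambda_0)\LL_1(\mu).
\end{equation}
As $|F|+|F'|\le C(1+k^q)$, B1 and B2 follow. The function $r\mapsto h(r)-h'(k)r$ decreases on $[-\ee k,k]$, so its oscillation there is
\[
h(\ee k)+(1+\ee)kh'(k)-h(k)=c_0k^q\Big(\frac1{q'}+\ee+\frac{\ee^q}q\Big)+O(k).
\]
Since $\sigma<q$, we deduce that $\osc F(\cdot,\mu)\le C+c_0(\frac1{q'}+3\ee)k^q$. By \eqref{eq:cap} and \eqref{eq:eps}, this is at most $C_1+\kappa\LL_1(\mu)^{q'}$ for some $C_1$. Thus \eqref{eq:growth} holds.

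\medskip
\emph{Third step: every solution is explicit.} Suppose that $(u,m,\mu)$ is a solution, with $T\ge T_0$. Then
\begin{equation}\label{eq:alpha1}
\alpha_1=h'(-u')+\lambda_0\bar\alpha\qquad\mu(t)\text{-a.e.},
\end{equation}
so the first entry in the definition of $k(\mu(t))$ is $\langle-u'\rangle_+$. Let $\kt$ solve
\[
-\dot\kt=A\chi_1(m(t))(1+\kt)^\sigma,\qquad\kt(T)=0,
\]
on its maximal interval of existence $I\subset[0,T]$. When $Q(m(t))<5\eta$, set
\[
\ut(t,y)=-\kt(t)\,U\big(y-\xi(m(t))\big).
\]
Call a time $t\in I$ \emph{good} if
\[
\big[\,Q(m(t))\le2\eta\text{ and }u(t)=\ut(t)\,\big]\qquad\text{or}\qquad\big[\,\kt(t)=0\text{ and }u(t)=0\,\big].
\]
The time $T$ is good. Let $t_*$ be the infimum of the $t$ such that all times in $[t,T]$ are good. At good times $\kt=\ninf{u'}$, which is bounded. Hence $t_*\in I$, and $t_*$ is good by continuity. Suppose that $t_*>0$. We show that the times slightly smaller than $t_*$ are good, which is a contradiction.

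If $Q(m(t_*))>2\eta$, then $u(t_*)=0$, and near $t_*$ we have $\chi_1=0$ and $\kt=0$. There $|F|\le Ck(\mu)\le C\ninf{u'(t)}$, and Lemma \ref{lem:uniq} gives $u=0$ just before $t_*$.

If $Q(m(t_*))\le2\eta$, then $u(t_*)=\ut(t_*)$, and $\chi_3=1$ near $t_*$. At time $t_*$ we have $\langle-u'\rangle=\kt$, and by \eqref{eq:alpha1} and \eqref{eq:cheb},
\[
(1-\lambda_0)\LL_1(\mu)\ge(1-\lambda_0)\bar\alpha=\int h'(\kt G)\,dm\ge(1-2\eta')h'(\kt)\ge\frac{h'(\kt)}{1+\ee}.
\]
So the first entry in $k(\mu)$ is strictly smaller than the second, at $t_*$ and therefore near $t_*$. It follows that $|k(\mu(t))-\kt(t)|\le C\ninf{u'(t)-\ut'(t)}$ near $t_*$. Using \eqref{eq:Qdot} and \eqref{eq:alpha1}, we compute
\[
-\partial_t\ut-\nu\ut''+h(\ut')-\lambda_0\bar\alpha\,\ut'=\Phi(y,\kt,m)-\kt\,G\,\big\langle h'(-u')-h'(\kt)\big\rangle.
\]
The last term is also bounded by $C\ninf{u'(t)-\ut'(t)}$. Indeed, $-\ut'=\kt$ on the support of the average, the function $r\mapsto rh'(r)$ is locally Lipschitz, and
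\[
\kt\big(h'(r)-h'(\kt)\big)=rh'(r)-\kt h'(\kt)-(r-\kt)h'(r).
\]
As $\Phi$ is locally Lipschitz in $k$, Lemma \ref{lem:uniq} gives $u=\ut$ just before $t_*$.

Whenever $u=\ut$, the control $\alpha_1$ is constant on the support of $\psi'(y-\xi)$. Then \eqref{eq:crit} and \eqref{eq:Qdot} give
\begin{equation}\label{eq:clock}
\nu/2\le\dot Q\le\nu\ninf{\psi''},
\end{equation}
whatever the size of $\kt$. In particular $Q\le2\eta$ just before $t_*$, so these times are good. We conclude that $t_*=0$.

\medskip
\emph{Fourth step: contradiction.} Now $I=[0,T]$, and \eqref{eq:clock} holds whenever $Q\le2\eta$. Hence $Q(m(t))\le\eta$ and $\chi_1=1$ on $[0,\tau]$. On this interval the function $(1+\kt)^{1-\sigma}$ has derivative $1/\tau$. This is impossible, since it takes its values in $(0,1]$.\qed

\subsection{Optimality of the exponents when $q_0>q'$}
Now $d\ge2$ and $\lambda_0>0$. Cases b) and c) share one construction, in which the amplitude is read from the second component of the control.

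Let $\sigma\in(1,q)$ and $\ell\in(0,\frac18)$. Choose $U\in C^\infty(\TT)$ such that $G=U'$ satisfies
\[
-8\ell\le G\le1,\qquad G=1\text{ on }[-\ell,\ell],\qquad|G|^{q-2}G\in C^1(\TT).
\]
For instance, take $G=G_1^j-cG_2^j$, where $j$ is an integer with $j(q-1)>1$ and $c$ makes the mean vanish. Here $G_1,G_2$ are smooth cut-offs with disjoint supports, $G_1$ equals $1$ on $[-\ell,\ell]$ and vanishes for $|y|\ge2\ell$, and $G_2$ equals $1$ for $|y|\ge\frac14$. Let $\rho\in C^\infty(\TT;[0,1])$ be supported in $[-\ell,\ell]$, with $\int\rho=\ell$. Put
\[
\phi(\alpha)=-\frac{2\alpha_2}{c_0},\qquad E(\mu)=\frac{\big(\int\rho(y)(\phi(\alpha)-1)\,d\mu\big)_+}{\int\rho\,dm},
\]
with $E(\mu)=0$ if $\int\rho\,dm=0$.

In each case we shall specify a constant $A>0$, a $W_1$-Lipschitz function $\chi(m)\in[0,1]$, a function $w\in C^1(\TT)$, and a smooth function $a>0$ on $\TT$ that equals $1$ on $[-\ell,\ell]$. We shall also specify a functional $S$ that is continuous on each $\cP_{\infty,R}$, satisfies the estimate in T, and obeys
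\begin{equation}\label{eq:S}
1\le S\le1+E,\qquad|S(\mu^1)-S(\mu^2)|\le L\|\alpha^{\mu^1}-\alpha^{\mu^2}\|_{L^{q_0}(m)}\quad(\mu^1,\mu^2\in\cP_m)
\end{equation}
for some $L$. In particular $S\le1+L\LL_{q_0}$ on $\cP_m$. For small $\delta>0$ we define $g=U/\delta$ and
\begin{align*}
B(y)p&=\big(\delta a(y)p_1+\tfrac12p_2,\ \tfrac12p_2,\ p_3,\dots,p_d\big),\\
H^0(x,p,\mu)&=\frac{c_0}q|B(y)p|^q+\delta c_0S(\mu)w(y)p_1,\\
F(y,\mu)&=c_0k^q\Big(\frac1q|aG|^q+wG\Big)+\frac1\delta\big(A\chi(m)k^\sigma U-\nu kG'\big),\qquad k=S(\mu)^{q'-1}.
\end{align*}
The matrix $B(y)$ is invertible, and its norm is at most $1$ if $\delta\ninf a\le\frac12$. Then FP1 and FP2 hold as soon as $\delta\ninf w\le1$ and $\delta c_0L\ninf w\le\lambda_0$. We fix such a $\delta$. The other standing assumptions follow from paragraph \ref{sub:prelim} and from $k^q=S^{q'}\le(1+L\LL_{q_0})^{q'}$.

Suppose that $(u,m,\mu)$ is a solution, with $T\ge T_0$. Let $\kt$ solve
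\[
-\dot\kt=A\chi(m(t))\,\kt^\sigma,\qquad\kt(T)=1,
\]
on its maximal interval $I\subset[0,T]$, and let $\ut=\kt U/\delta$. By substitution, $\ut$ solves \eqref{eq:HJB} with $S(\mu(t))$ replaced by $\kt^{q-1}$. Moreover $\phi(\alpha)=|\delta u'|^{q-2}\delta u'$ and $\delta\ut'=\kt\ge1$ on the support of $\rho$. Hence, locally in $I$,
\[
|1+E(\mu(t))-\kt^{q-1}|\le C\ninf{u'(t)-\ut'(t)}.
\]
The same bound holds for $|S-\kt^{q-1}|$ if $S=1+E$, and also if $\kt=1$, by \eqref{eq:S}. Lemma \ref{lem:uniq} thus yields the following continuation property.
\begin{itemize}
\item[$(*)$] Let $0<t_*\in I$ and $u(t_*)=\ut(t_*)$. If $S=1+E$ near $t_*$, or if $\kt=1$ near $t_*$, then $u=\ut$ and $S=\kt^{q-1}$ just before $t_*$.
\end{itemize}

\begin{proof}[Proof of Theorem \ref{thm:non} b)]
We take
\[
a=\big(G^2+\ell^2(1-G^2)\big)^{-\frac1{2q'}},\quad w=\frac1{q'}-a^q|G|^{q-2}G,\quad S=1+\frac{\big(\int\rho\,(\phi-1)\,d\mu\big)_+}{\max\big(\int\rho\,dm,\ \ell/2\big)}.
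\]
This $S$ is $W_1$-Lipschitz on each $\cP_{\infty,R}$. By H\"older's inequality, \eqref{eq:S} holds with $L=\frac2{c_0}(\ell/2)^{-1/q_0}$.

Where $G\ne0$ we have $|G|\ge|aG|^q\ge|G|(1+\ell/|G|)^{1-q}\ge|G|-(q-1)\ell$. Therefore
\[
\Big|\frac1q|aG|^q+wG\Big|=\frac1{q'}\big|G-|aG|^q\big|\le(15+q)\ell.
\]
Since $\sigma<q$, it follows that
\[
\osc F(\cdot,\mu)\le C'+C\ell\,k^q\le C_1+C\ell^{1-q'/q_0}\LL_{q_0}(\mu)^{q'}.
\]
Here $C$ depends only on $q$ and $c_0$, while $C'$ and $C_1$ may depend on all the parameters. As $q_0>q'$, we can fix $\ell$ so small that \eqref{eq:growth} holds.

Choose $n$ so large that every Riemann sum of $\rho$ over $n$ equally spaced points exceeds $\ell/2$, and set
\[
Q(m)=1-|z_n|^2+\sum_{j=1}^{n-1}|z_j|^2,\qquad z_j=\int e^{2\pi ijy}\,dm.
\]
Then $Q\ge0$, with equality exactly when the law of $y$ is uniform on $n$ equally spaced points. By compactness there is $\eta\in(0,\frac13)$ such that $Q(m)\le3\eta$ implies $\int\rho\,dm\ge\ell/2$, and hence $S=1+E$. We complete the data with
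\[
\chi=\min\{1,(2-Q/\eta)_+\},\qquad\tau=\min\Big\{T_0,\frac\eta{16\pi^2\nu n^2}\Big\},\qquad A=\frac1{(\sigma-1)\tau},
\]
and a smooth positive density $m_0$ with $Q(m_0)\le\eta/2$.

When $u=\ut$ and $S=\kt^{q-1}$, the control $\alpha_1=-\delta c_0\kt^{q-1}/q'$ does not depend on $x$. Then $\frac d{dt}|z_j|^2=-8\pi^2\nu j^2|z_j|^2$, so that
\begin{equation}\label{eq:clock2}
8\pi^2\nu n^2(1-Q)\le\dot Q\le8\pi^2\nu n^2.
\end{equation}
Call $t\in I$ good if $u(t)=\ut(t)$ and, in addition, $Q(m(t))\le2\eta$ or $\kt(t)=1$. Define $t_*$ as in paragraph \ref{sub:const}. Again $t_*\in I$ and $t_*$ is good. Suppose that $t_*>0$.

If $Q(m(t_*))>2\eta$, then $\kt=1$ near $t_*$, and $(*)$ shows that slightly smaller times are good. If $Q(m(t_*))\le2\eta$, then $S=1+E$ near $t_*$, and $(*)$ and \eqref{eq:clock2} give the same conclusion. Hence $t_*=0$. By \eqref{eq:clock2}, $\chi(m(t))=1$ on $[0,\tau]$. There $\kt^{1-\sigma}\in(0,1]$ has derivative $1/\tau$, which is impossible.
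\end{proof}

For $q_0=\infty$ an exponentially small mass is enough to read the amplitude. The next lemma provides it.

\begin{lemma}\label{lem:mass}
Under the standing assumptions, every solution to \eqref{eq:MFGC} satisfies
\[
\int\rho\,dm(t)\ge\exp\big(-C(1+\ninf{\nabla u(t)})^{q-1}\big),
\]
where $C$ depends only on $\rho$, $\nu$, $\min m_0$, $q$ and the constants in FP1 and B2.
\end{lemma}

\begin{proof}
Let $R(s)=1+\ninf{\nabla u(s)}$. By \eqref{eq:dual}, B2 and \eqref{eq:speed}, we have $R(s)\le R(t)+C\int_s^tR^q$ for $s\le t$. So $R\le2R(t)$ on $[t-\tau,t]$, where $\tau=\min\{t,cR(t)^{1-q}\}$ and $c\in(0,1]$ is small. On this interval the drift in \eqref{eq:FPK} is bounded by $CR(t)^{q-1}$. Girsanov's theorem and the Cauchy--Schwarz inequality give
\[
\Big(\int\rho\;e^{\nu\tau\Delta}m(t-\tau)\,dx\Big)^2\le e^{C\tau R(t)^{2q-2}}\int\rho^2dm(t)\le e^{CR(t)^{q-1}}\int\rho\,dm(t).
\]
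If $\tau=t$, the left-hand side is at least $(\ell\min m_0)^2$. Otherwise $\tau=cR(t)^{1-q}$, and we use that the heat kernel of $\TT$ at time $\nu\tau$ is at least $e^{-C/\tau}$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:non} c)]
Fix any $\ell\in(0,\frac18)$, any smooth positive $m_0$, and $\sigma\in(1,q)$ with $\sigma(q'-1)<\gamma$. We take $a=1$, $\chi=1$, $w=-\frac1q|G|^{q-2}G$, $A=\frac1{(\sigma-1)T_0}$ and
\[
S=1+\min\Big\{E(\mu),\ \frac2N\log\Big(1+\int\rho\,e^{N\phi}d\mu\Big)\Big\},
\]
with $N$ to be chosen. The functional $S$ is continuous on $\cP_{\infty,R}$, because the second entry tends to $0$ with $\int\rho\,dm$. It satisfies the estimate in T, where $\int\rho\,dm^i\ge\ell/R$. It also satisfies \eqref{eq:S} with $L=4/c_0$. So $\delta$ and the constants in FP1 and B2 do not depend on $N$. The first term of $F$ vanishes, so $|F|\le CS^{\sigma(q'-1)}$ and \eqref{eq:growth} holds.

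At any time when $u=\ut$ we have $\ninf{\nabla u}=\kt/\delta$. Lemma \ref{lem:mass} then gives $\int\rho\,dm\ge\exp(-C\kt^{q-1})$, with $C$ independent of $N$, of $T$ and of the solution. Take $N=2C$. At such a time the second entry in $S$ is at least $\kt^{q-1}$, while $E=\kt^{q-1}-1$. So $S=1+E$ at all nearby times, and $(*)$ shows that $u=\ut$ on the whole of $I$. But $\kt^{1-\sigma}=1-(T-t)/T_0$. Thus $\nabla u$ is unbounded as $t$ decreases to $T-T_0\ge0$, a contradiction.
\end{proof}

\section{Applications}\label{sec:appli}
When $H$ comes from an explicit Lagrangian, $H=\sup_\alpha(-p\cdot\alpha-L)$, the estimates of Section \ref{sec:apriori} can be used directly. We illustrate this on two models from \cite[Section 6]{Kob}, with $q=q_0=2$. Let $f_0\in C^1(\TT^d)$, and let $\varphi$ be a positive $C^1$ kernel on $\TT^d\times\TT^d$. Set
\[
Z=\int\varphi(x,x')\,dm(x'),\qquad P=\int\varphi(x,x')\,\alpha\,d\mu(x',\alpha),\qquad V=\frac P{\|\varphi(x,\cdot)\|_{L^2(m)}}.
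\]
The first-order flocking model and the quadratic model of crowd motion are given by
\[
L^{\rm fl}=\frac{|\alpha|^2}2+\frac{|Z\alpha-P|^2}2+f_0,\qquad L^{\rm cr}=\frac\theta2|\alpha-\lambda V|^2+\frac{1-\theta}2|\alpha|^2+f_0.
\]
In \cite{Kob}, the first is solved for short horizons. The second is solved when $T$, $|\lambda|$, $\theta$ or $1-\theta$ is small, or when the kernel is constant.

\begin{proposition}
Assume A2 and A3. System \eqref{eq:MFGC} has a solution for every $T>0$ for $L^{\rm fl}$ if $\ninf\varphi<2$, and for $L^{\rm cr}$ for all $\theta\in[0,1]$ and $\lambda\in(-1,1)$.
\end{proposition}

\begin{proof}
The Hamiltonians are
\[
H^{\rm fl}=\frac{|p|^2-2ZP\cdot p-|P|^2}{2(1+Z^2)}-f_0,\qquad H^{\rm cr}=\frac{|p|^2}2-\lambda\theta\,V\cdot p-\frac{\lambda^2\theta(1-\theta)}2|V|^2-f_0.
\]
Both $P$ and $V$ are linear in $\alpha^\mu$, with $|P|^2\le\ninf\varphi Z\LL_2^2$ and $|V|\le\LL_2$. So the standing assumptions hold with $\lambda_1=0$, and with $\lambda_0=\frac{3^{3/4}}4\ninf\varphi^{1/2}<1$ and $\lambda_0=|\lambda|\theta$ respectively. For a solution of the truncated system, \eqref{eq:energy} on $[0,T]$ gives
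\[
\int_0^T\Big[\int L(x,-b,\mu)\,dm+\min_xH(x,0,\mu)\Big]dt\le2C_0.
\]
Since $\LL_2\le\|b\|_{L^2(m)}$, the bracket is at least $c\|b\|_{L^2(m)}^2-\osc f_0$, where respectively
\[
c=\frac12-\frac{\ninf\varphi}4>0,\qquad c=\frac\theta2(1-|\lambda|)^2+\frac{1-\theta}2(1-\lambda^2\theta)>0.
\]
Hence $\int_0^T\LL_2^2\,dt$ is bounded independently of $M$. By Lemma \ref{lem:grad}, so is $\ninf{\nabla u}$.
\end{proof}

\end{document}
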